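\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{con}{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}
\title[Minimum stars and maximum matchings]{Central points of directions and the sharp ratio of minimum stars to maximum matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an even number of points in $\mathbb R^d$ we show that the minimum Steiner star is at most $\sqrt{2d/(d+1)}$ times as long as the maximum matching. The constant is sharp for every $d$, which solves a problem of Fekete and Meijer. In $\mathbb R^3$ we also find a perfect matching whose edges are all seen from one point at the tetrahedral angle or more.
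\end{abstract}

\subjclass[2020]{52A35,05C70,55M20}
\keywords{Steiner star, maximum matching, central point, Tverberg graph}

\maketitle

\section{Introduction}

We begin with the known results on matchings whose edges pass close to a common point.

Let $P=(p_1,\ldots,p_n)$ be a family of points in $\mathbb R^d$, with repetitions allowed and $n$ even. The lengths of its \emph{minimum Steiner star} and of its \emph{maximum matching} are
$$
\St(P)=\min_{x\in\mathbb R^d}\sum_{i=1}^n |p_i-x|,\qquad
\Mat(P)=\max_{\mathcal M}\sum_{ij\in\mathcal M}|p_i-p_j|,
$$
where $\mathcal M$ runs over the perfect matchings of $[n]=\{1,\ldots,n\}$. The triangle inequality gives $\Mat(P)\le\St(P)$. The problem is to find the least $\rho_d$ such that $\St(P)\le\rho_d\Mat(P)$ always holds.

The planar value was conjectured by Suri and established in~\cite{fm2000}.

\begin{thm*}[The Fekete--Meijer theorem]
In the plane $\rho_2=2/\sqrt3$.
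\end{thm*}

For three-dimensional space Fekete and Meijer were left with the gap $\sqrt{3/2}\le\rho_3\le\sqrt2$.

Their planar proof produces a matching whose edges are seen from one point at angles of at least $2\pi/3$, see also~\cite{dpt2012}. This is a statement of Tverberg type. In higher dimensions the closest result is due to Pirahmad, Polyanskii, and Vasilevskii~\cite{ppv2024}.

\begin{thm*}[The Tverberg matching theorem]
An even number of points in $\mathbb R^d$ can be split into pairs so that the closed balls, having these pairs as diameters, share a point.
\end{thm*}

This gives $\rho_d\le\sqrt2$. To our knowledge no bound below $\sqrt2$ was known for any $d\ge3$.

A refinement of the planar theorem was conjectured by Fingerhut and proved by Barabanshchikova and Polyanskii~\cite{bp2024a}, after the partial result of~\cite{bcfhps2023}.

\begin{thm*}[Fingerhut's conjecture]
For a maximum matching $\mathcal M$ in the plane there is a point $x$ such that $|p_i-x|+|p_j-x|\le\frac{2}{\sqrt3}|p_i-p_j|$ for all $ij\in\mathcal M$.
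\end{thm*}

Our starting point is the idea behind Karasev's dual central point theorem~\cite{kar2008}. There a point $x$ is required to be central for a configuration built from $x$ itself, namely its projections to given hyperplanes, and such a point is found by the Brouwer theorem. Here the configuration consists of the directions from $x$ to the points $p_i$, taken with weights that may also depend on $x$.

The rest of the text has the following structure.

\begin{itemize}
\item
The theorems are formulated in Section~\ref{results}.
\item
Section~\ref{combinatorics} collects what we need about matchings and trees, and Section~\ref{central} constructs the central points.
\item
Sections~\ref{kernel} and~\ref{starproof} determine $\rho_d$.
\item
The Tverberg type theorems are proved in Section~\ref{angleproofs}.
\item
Section~\ref{conjectures} lists the questions that remain open.
\end{itemize}

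\section{Main results}
\label{results}

The first theorem solves the problem of Fekete and Meijer in every dimension.

\begin{thm}
\label{star}
Every family $P$ of an even number of points in $\mathbb R^d$ satisfies
$$
\St(P)\le\sqrt{\frac{2d}{d+1}}\,\Mat(P).
$$
Equality holds when $P$ consists of the vertices of a regular $d$-simplex, each taken twice. Thus $\rho_d=\sqrt{2d/(d+1)}$, and in particular $\rho_3=\sqrt{3/2}$.
\end{thm}

Both sides are continuous in $P$, so the constant remains sharp for families of distinct points.

The next results control the edges individually.

\begin{defn}
A pair $ij$ is \emph{seen from $x$ at angle at least $\theta$} if
$$
\langle p_i-x,p_j-x\rangle\le\cos\theta\,|p_i-x|\,|p_j-x|.
$$
Put $\theta_d=\arccos(-1/d)$. This is the angle at which the edges of a regular $d$-simplex are seen from its center.
\end{defn}

\begin{thm}
\label{cycles}
For any $n\ge2$ points in $\mathbb R^d$ there are a point $x$ and a graph on $[n]$, whose components are single edges and odd cycles, such that every edge is seen from $x$ at angle at least $\theta_d$.
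\end{thm}

In three-dimensional space the odd cycles can be removed.

\begin{thm}
\label{space}
For an even number of points in $\mathbb R^3$ there are a point $x$ and a perfect matching, every edge of which is seen from $x$ at angle at least $\arccos(-1/3)$.
\end{thm}

The angles in Theorems~\ref{cycles} and~\ref{space} cannot be increased.

Note that Theorem~\ref{cycles} gives the inequality of Theorem~\ref{star} only for fractional matchings, and these can be longer than all true matchings. For example, take two regular triangles inscribed in the unit circles of two orthogonal coordinate planes of $\mathbb R^4$. The weights $1/2$ on their sides give length $3\sqrt3$, while $\Mat(P)=2\sqrt3+\sqrt2$. The main step towards Theorem~\ref{star} is an explicit fractional matching that has the required length and also satisfies Edmonds' inequalities for odd sets.

Finally, Sober\'on and Tang~\cite{st2021} asked whether every finite set in $\mathbb R^d$ has a Hamiltonian cycle whose edges are seen from one point at angle at least $\pi/2$. This is true in the plane~\cite{st2021,ppv2024}. In any dimension it is true with the cycle replaced by a spanning tree~\cite{bp2024b}. We do not answer this question, but the same method bounds the degrees of the tree.

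\begin{thm}
\label{tree}
For any $n\ge2$ points in $\mathbb R^d$ there are a point $x$ and a spanning tree of maximum degree at most $3$, every edge of which is seen from $x$ at angle at least $\pi/2$.
\end{thm}

\section{Some facts about matchings and trees}
\label{combinatorics}

\begin{defn}
A \emph{weighting} $z$ assigns a number $z_{ij}=z_{ji}\ge0$ to every pair of distinct $i,j\in[n]$. Put $\deg_i z=\sum_{j\ne i}z_{ij}$. For $S\subseteq[n]$ let $z(S)$ be the total weight of the pairs inside $S$. For disjoint $S,T$ let $z(S,T)$ be the total weight of the pairs between them. The \emph{support} of $z$ is the graph of the pairs with $z_{ij}>0$.
\end{defn}

We use three published theorems.

\begin{thm*}[Edmonds~\cite{edm1965}]
Suppose $\deg_i z\le1$ for all $i$, and $z(S)\le(|S|-1)/2$ for all sets $S$ of odd size. Then $z$ is a convex combination of indicator functions of matchings, not necessarily perfect.
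\end{thm*}

\begin{thm*}[Tutte~\cite{tut1953}, see also~\cite{lp1986}]
If $\deg_i z=1$ for all $i$, then the support of $z$ has a spanning subgraph whose components are single edges and odd cycles.
\end{thm*}

\begin{thm*}[Singh and Lau~\cite{sl2015}]
Suppose $z([n])=n-1$, $z(S)\le|S|-1$ for all nonempty $S$, and $\deg_i z\le b$ for all $i$, where $b$ is an integer. Then the support of $z$ has a spanning tree of maximum degree at most $b+1$.
\end{thm*}

When we estimate lengths, the largest odd sets in Edmonds' theorem may be ignored.

\begin{lem}
\label{rounding}
Let $n$ be even. Suppose $\deg_i z\le1$ for all $i$, and $z(S)\le(|S|-1)/2$ for all odd sets $S$ with $3\le|S|\le n-3$. Then
$$
\sum_{i<j}z_{ij}|p_i-p_j|\le\Mat(P).
$$
\end{lem}

\begin{proof}
Every matching extends to a perfect one. So Edmonds' theorem applies unless some set $A=[n]\setminus\{k\}$ has $z(A)>(n-2)/2$.

In that case choose $\lambda\in(0,1)$ with $(1-\lambda)z(A)=(n-2)/2$. For every pair $ij$ inside $A$, remove the weight $\lambda z_{ij}$ from $ij$ and add it to each of $ik$ and $jk$. Call the new weighting $z'$. By the triangle inequality the total length has not decreased. It remains to check Edmonds' conditions for $z'$.

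The degrees of the vertices of $A$ are unchanged. Their sum is $2z'(A)+\deg_k z'\le n-1$, so $\deg_k z'\le1$. The inequalities for the odd subsets of $A$ hold by the hypothesis and by the choice of $\lambda$.

Any other odd set has the form $B\cup\{k\}$, where $B\subset A$ has even size. The set $C=A\setminus B$ is odd, hence
$$
z'(B)+z'(B,C)=z'(A)-z'(C)\ge\frac{|A|-1}{2}-\frac{|C|-1}{2}=\frac{|B|}{2}.
$$
Summing the degrees over $B$ gives
$$
2z'(B)+z'(B,C)+z'(B,\{k\})\le|B|.
$$
Subtracting the first inequality from the second we obtain $z'(B\cup\{k\})\le|B|/2$.
\end{proof}

\section{Central points with variable weights}
\label{central}

Put $K=\conv\{p_1,\ldots,p_n\}$. The following lemma plays the part of the fixed point lemma of~\cite{kar2008}.

\begin{lem}
\label{brouwer}
For any continuous functions $w_1,\ldots,w_n:K\to[0,\infty)$ there is $x\in K$ such that
$$
\sum_i w_i(x)(p_i-x)=0.
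$$
\end{lem}

\begin{proof}
Take a fixed point of the continuous map
$$
K\to K,\qquad x\mapsto\frac{x+\sum_i w_i(x)p_i}{1+\sum_i w_i(x)}.\qedhere
$$
\end{proof}

If all directions get the same weight, we recover the classical description of the Fermat--Torricelli point.

\begin{lem}
\label{fermat}
There are a point $x$ and probability measures $\nu_1,\ldots,\nu_n$ on $S^{d-1}$ whose barycenters $a_i$ satisfy
$$
\sum_i a_i=0,\qquad \langle a_i,p_i-x\rangle=|p_i-x|\quad(i\in[n]).
$$
\end{lem}

\begin{proof}
Apply Lemma~\ref{brouwer} with $w_i(x)=1/\max(|p_i-x|,\varepsilon)$. Let $\varepsilon\to0$ along a sequence for which the points $x$ and the vectors $w_i(x)(p_i-x)$ converge. The limit vectors $a_i$ have norm at most $1$ and sum zero. If $p_i$ differs from the limit point $x$, then $a_i=(p_i-x)/|p_i-x|$. Finally, every point of the unit ball is the barycenter of a probability measure on the sphere.
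\end{proof}

For the Tverberg type theorems, the weight of $p_i$ will be the part of it that remains uncovered by the edges available at $x$.

\begin{lem}
\label{deficiency}
Let $Z$ be a nonempty compact convex set of weightings, closed under decreasing the weights, with all degrees at most $b$. Let $L_{ij}\subset\mathbb R^d$ be nonempty closed sets and $\varepsilon>0$. Put
$$
c_{ij}(x)=\max\left(0,\,1-\frac{\dist(x,L_{ij})}{\varepsilon}\right),\qquad
Z(x)=\{z\in Z: z_{ij}\le c_{ij}(x)\ \text{for all}\ ij\}.
$$
Then there are $x\in K$ and $z\in Z(x)$ such that $z$ minimizes $\sum_i(b-\deg_i z)^2$ on $Z(x)$, and the numbers $w_i=b-\deg_i z$ satisfy $\sum_i w_i(p_i-x)=0$.
\end{lem}

\begin{proof}
The set $Z(x)$ is nonempty, compact and convex. If $z\in Z(x)$, then the weighting $\min(z_{ij},c_{ij}(x'))$ belongs to $Z(x')$. Hence $Z(x)$ is continuous in $x$ in the Hausdorff metric.

The same is then true for the compact convex set of vectors $(b-\deg_i z)_{i\in[n]}$ with $z\in Z(x)$. Its point $w(x)$ nearest to the origin is unique, has nonnegative coordinates, and is continuous in $x$. Now apply Lemma~\ref{brouwer}.
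\end{proof}

We also recall the calculation behind Jung's theorem~\cite{jung1901}.

\begin{lem}
\label{jung}
If the pairwise inner products of some unit vectors in $\mathbb R^d$ exceed $-1/d$, then the origin is not in their convex hull.
\end{lem}

\begin{proof}
Otherwise, by Carath\'eodory's theorem, $\sum\lambda_iu_i=0$ for at least two and at most $d+1$ of the vectors, with $\lambda_i>0$ and $\sum\lambda_i=1$. Then $\sigma=\sum\lambda_i^2\ge1/(d+1)$, and
$$
0=\Bigl|\sum\lambda_iu_i\Bigr|^2>\sigma-\frac{1-\sigma}{d}\ge0.\qedhere
$$
\end{proof}

\section{A kernel associated with a centered measure}
\label{kernel}

In this section $\mu$ is a probability measure on $S^{d-1}$ with barycenter at the origin. For symmetric matrices we use the inner product $\tr(AB)$ and the corresponding norm $\|\cdot\|$. Put
$$
M=\int bb^{T}\,d\mu(b),\qquad D=M-\frac1d I,\qquad \kappa=1+\frac1d .
$$
Since $\tr M=1$, we have $\tr D=0$ and $\tr(DM)=\|D\|^2$.

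\begin{defn}
For unit vectors $a,b$ write $y=a-b$ and $t=1-\langle a,b\rangle=|y|^2/2$. Define
$$
\Phi(a,b)=ty-Dy,\qquad q(a,b)=2t^2-2\langle Dy,y\rangle+2\|D\|^2,
$$
$$
h(a,b)=\frac12\left(t+\frac{q(a,b)}{2\kappa}\right).
$$
\end{defn}

The vector function $\Phi$ is antisymmetric, while $q$ and $h$ are symmetric. For $D=0$ the calculations below resemble the degree two case of the linear programming bound for spherical codes~\cite{dgs1977}. The terms with $D$ make them valid at every point $a$ for a measure that is not isotropic.

\begin{lem}
\label{identities}
For all unit vectors $a,b$ we have $|\Phi(a,b)|\le\sqrt{2\kappa}\,h(a,b)$, and in particular $h\ge0$. For every unit vector $a$
$$
\int\Phi(a,b)\,d\mu(b)=\kappa a,\qquad \int h(a,b)\,d\mu(b)=1.
$$
\end{lem}

\begin{proof}
Since $|Dy|\le\|D\|\,|y|$ and $|y|^2=2t$, we have $q\ge2(t-\|D\|)^2\ge0$ and
$$
|\Phi|^2=2t^3-2t\langle Dy,y\rangle+|Dy|^2\le tq.
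$$
The inequality of arithmetic and geometric means gives $\sqrt{tq}\le\sqrt{2\kappa}\,h$.

The terms linear in $b$ integrate to zero. Hence
$$
\int ty\,d\mu(b)=a+Ma,\qquad \int Dy\,d\mu(b)=Da,
$$
and the difference of these vectors is $\kappa a$. In the same way
$$
\int t\,d\mu(b)=1,\qquad \int t^2\,d\mu(b)=1+\langle Ma,a\rangle,
$$
$$
\int\langle Dy,y\rangle\,d\mu(b)=\langle Da,a\rangle+\|D\|^2 .
$$
Therefore $\int q\,d\mu(b)=2+2\langle(M-D)a,a\rangle=2\kappa$, and $\int h\,d\mu(b)=1$.
\end{proof}

The next lemma shows that $h$ cannot concentrate on a part of the measure. It is responsible for the odd set inequalities.

\begin{lem}
\label{block}
Suppose $\mu=\alpha\mu_1+(1-\alpha)\mu_2$, where $\mu_1,\mu_2$ are probability measures and $0<\alpha<1$. Then
$$
\iint h\,d\mu_1\,d\mu_1\le1+(1-\alpha)^2 .
$$
\end{lem}

\begin{proof}
Let $m$ be the barycenter of $\mu_1$, and put $M_r=\int bb^T\,d\mu_r(b)$ for $r=1,2$. Integrating against $\mu_1\times\mu_1$ we get
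$$
\iint t=1-|m|^2\le1,\qquad \iint t^2=1-2|m|^2+\|M_1\|^2,
$$
$$
\iint\langle Dy,y\rangle=2\tr(DM_1)-2\langle Dm,m\rangle .
$$
The eigenvalues of $D$ are at most $1$, so
$$
\frac12\iint q=1+\|M_1-D\|^2-2\bigl(|m|^2-\langle Dm,m\rangle\bigr)\le1+\|M_1-D\|^2 .
$$
Now $M_1-D=(1-\alpha)(M_1-M_2)+\frac1dI$, and the first summand has trace zero. The matrices $M_1,M_2$ are positive semidefinite with trace $1$. Thus $\|M_r\|\le1$ and $\tr(M_1M_2)\ge0$, which gives $\|M_1-M_2\|^2\le2$. Consequently
$$
\frac12\iint q\le\kappa+2(1-\alpha)^2,\qquad
\iint h\le1+\frac{(1-\alpha)^2}{\kappa}.\qedhere
$$
\end{proof}

\section{Proof of Theorem~\ref{star}}
\label{starproof}

Take $x$, $\nu_i$ and $a_i$ from Lemma~\ref{fermat}. The measure $\mu=\frac1n\sum_i\nu_i$ has barycenter at the origin, so it defines $\Phi$ and $h$. For all $i,j\in[n]$ put
$$
z_{ij}=\frac1n\iint h(a,b)\,d\nu_i(a)\,d\nu_j(b),\qquad
F_{ij}=\frac1n\iint\Phi(a,b)\,d\nu_i(a)\,d\nu_j(b).
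$$
Then $z_{ij}=z_{ji}\ge0$ and $F_{ij}=-F_{ji}$; in particular $F_{ii}=0$. By Lemma~\ref{identities}
$$
\sum_{j=1}^n z_{ij}=1,\qquad \sum_{j=1}^nF_{ij}=\kappa a_i,\qquad |F_{ij}|\le\sqrt{2\kappa}\,z_{ij}.
$$
Dropping the diagonal terms $z_{ii}$ we obtain a weighting $z$ with all degrees at most $1$.

Let $S$ be a set of size $s$ with $3\le s\le n-3$. Put $k=s(n-s)/n$. Here $n\ge6$, so
$$
\frac32\le\frac{3(n-3)}{n}\le k\le\frac n4 .
$$
Apply Lemma~\ref{block} with $\alpha=s/n$ and $\mu_1=\frac1s\sum_{i\in S}\nu_i$. It gives
$$
2z(S)\le\frac{s^2}{n}\left(1+\Bigl(1-\frac sn\Bigr)^2\right)=s-k+\frac{k^2}{n}\le s-\frac{3k}{4}<s-1 .
$$
So Lemma~\ref{rounding} applies to $z$, and
\begin{align*}
\sqrt{2\kappa}\,\Mat(P)&\ge\sum_{i<j}\sqrt{2\kappa}\,z_{ij}|p_i-p_j|\ge\sum_{i<j}\langle F_{ij},(p_i-x)-(p_j-x)\rangle\\
&=\sum_i\Bigl\langle\sum_jF_{ij},\,p_i-x\Bigr\rangle=\kappa\sum_i|p_i-x|\ge\kappa\St(P).
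\end{align*}
Since $2/\kappa=2d/(d+1)$, the inequality is proved.

Now let $P$ be the doubled vertex set of a regular simplex inscribed in the unit sphere, so $n=2(d+1)$. For every $x$ we have $\sum|p_i-x|\ge\sum\langle p_i-x,p_i\rangle=n$, with equality at $x=0$. The edges of the simplex have length $\sqrt{2\kappa}$, and some perfect matching uses only such edges. Thus $\St(P)=n$ and $\Mat(P)=n\sqrt{\kappa/2}$, so equality holds. \qed

\section{Proofs of the Tverberg type theorems}
\label{angleproofs}

\begin{proof}[Proof of Theorem~\ref{cycles}]
Let $L_{ij}$ be the set of points from which $ij$ is seen at angle at least $\theta_d$. It is closed and contains $p_i$ and $p_j$. Let $Z$ consist of all weightings with degrees at most $b=1$. Fix $\varepsilon>0$ and take $x,z,w$ from Lemma~\ref{deficiency}. We claim that the set $U=\{i:w_i>0\}$ is empty.

Suppose $|U|\ge2$. For distinct $i,j\in U$, a small increase of $z_{ij}$ would respect the degree bounds and decrease $\sum w_i^2$. So $c_{ij}(x)=z_{ij}<1$, which means $x\notin L_{ij}$. Hence the vectors $p_i-x$ with $i\in U$ are nonzero, and their pairwise angles are less than $\theta_d$. Together with $\sum w_i(p_i-x)=0$ this contradicts Lemma~\ref{jung}.

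Suppose $U=\{i\}$. Then $x=p_i$, so $c_{ij}(x)=1$ for all $j$. Every other vertex has degree $1$, while $\deg_i z<1$. Hence $z_{jk}>0$ for some $j,k\ne i$. Decrease $z_{jk}$ by a small $\eta>0$, and increase $z_{ij}$ and $z_{ik}$ by $\eta$. We stay in $Z(x)$, the number $w_i$ decreases, and the other degrees do not change. This again contradicts the minimality.

Thus all degrees of $z$ equal $1$, and $z_{ij}>0$ implies $\dist(x,L_{ij})<\varepsilon$. Let $\varepsilon\to0$ along a sequence for which $x$ and $z$ converge. The limit weighting has all degrees equal to $1$, and the limit point lies in $L_{ij}$ for every edge $ij$ of its support. Tutte's theorem completes the proof.
\end{proof}

Let us check that the angle is sharp. A pair seen from $x$ at angle at least $\theta$ satisfies
$$
|p_i-p_j|\ge(|p_i-x|+|p_j-x|)\sin(\theta/2).
$$
Sum this over the graph, with weight $1$ on the single edges and $1/2$ on the edges of the cycles. For the doubled simplex of Section~\ref{starproof} we get $n\sqrt{\kappa/2}\ge n\sin(\theta/2)$, that is $\theta\le\theta_d$.

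To remove the odd cycles in $\mathbb R^3$ we use the topology of the projective plane.

\begin{lem}
\label{crossing}
Let $\pi/2<\theta<\pi$. Join two points of $S^2$ if the angle between them is at least $\theta$. Then for any two closed walks of odd length in this graph, some vertex of the first is joined to some vertex of the second.
\end{lem}

\begin{proof}
Put $\beta=\pi-\theta$ and let $\delta$ be the spherical distance. Points $a,a'$ are joined if and only if $\delta(a,-a')\le\beta$.

For a closed walk $a_1,\ldots,a_m$ with $m$ odd, connect the points
$$
a_1,\ -a_2,\ a_3,\ \ldots,\ a_m,\ -a_1
$$
by shortest arcs. This path projects to a noncontractible loop in $\mathbb RP^2$. Any two such loops meet, since their intersection number modulo $2$ is $1$.

So there are an edge $aa'$ of the first walk, an edge $bb'$ of the second, and a point $y$ of the arc $[a,-a']$, such that $y$ or $-y$ lies on the arc $[b,-b']$. Interchanging $b$ and $b'$ if necessary, we may assume that it is $y$. Then
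$$
\delta(a,-b')+\delta(b,-a')\le\delta(a,y)+\delta(y,-b')+\delta(b,y)+\delta(y,-a')\le2\beta .
$$
Hence $a$ is joined to $b'$, or $b$ is joined to $a'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{space}]
Take the point $x$ and the graph from Theorem~\ref{cycles}. Since $n$ is even, the odd cycles can be grouped in pairs.

For each such pair, some segment from one cycle to the other is seen from $x$ at angle at least $\theta_3$. If one of their vertices is at $x$, any segment from this vertex will do. Otherwise apply Lemma~\ref{crossing} to the directions from $x$.

Put this segment in the matching. What remains of each cycle is a path with an even number of vertices, and we take its perfect matching. Together with the single edges of the graph, this gives the required matching.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tree}]
Let $L_{ij}$ be the closed ball with diameter $p_ip_j$. Let $Z$ consist of the weightings with degrees at most $b=2$ and with $z(S)\le|S|-1$ for all nonempty $S$. Fix $\varepsilon>0$ and take $x,z,w$ from Lemma~\ref{deficiency}. We claim that $z([n])=n-1$. Assume the contrary, so that
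$$
\sum_iw_i=2n-2z([n])>2.
$$

Call $S$ \emph{tight} if $z(S)=|S|-1$. Single vertices are tight. Since
$$
z(S\cup T)+z(S\cap T)\ge z(S)+z(T),
$$
the union of two intersecting tight sets is tight. So the maximal tight sets form a partition of $[n]$. For each of them $\sum_{i\in S}w_i\le2|S|-2z(S)=2$. Hence the set $U=\{i:w_i>0\}$ meets at least two parts of the partition.

Let $i,j\in U$ belong to different parts. No tight set contains both of them, so $z_{ij}<1$ and a small increase of $z_{ij}$ stays in $Z$. By minimality $c_{ij}(x)=z_{ij}<1$. Thus $x\notin L_{ij}$, that is $\langle p_i-x,p_j-x\rangle>0$. For a part $S$ meeting $U$ we obtain
$$
\Bigl\langle\sum_{i\in S}w_i(p_i-x),\ \sum_{j\notin S}w_j(p_j-x)\Bigr\rangle>0 .
$$
But these two sums are opposite vectors, a contradiction.

Let $\varepsilon\to0$ as in the proof of Theorem~\ref{cycles}. We get a point $x$ and a weighting $z\in Z$ with $z([n])=n-1$, such that $x\in L_{ij}$ whenever $z_{ij}>0$. Now apply the theorem of Singh and Lau with $b=2$.
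\end{proof}

\section{Some conjectures}
\label{conjectures}

The question of Sober\'on and Tang remains open here for $d\ge3$. There are also two natural strengthenings of Theorem~\ref{star} that we have not proved. Questions of this kind are raised in~\cite{ppv2024,bp2024a}.

\begin{con}[Matchings with large angles]
For $d\ge4$, an even number of points in $\mathbb R^d$ admits a perfect matching whose edges are seen from one point at angle at least $\theta_d$.
\end{con}

The proof of Theorem~\ref{space} does not extend. For the two triangles of Section~\ref{results}, the origin satisfies the conclusion of Theorem~\ref{cycles}, but all pairs between the triangles are seen from it at right angles.

\begin{con}[Fingerhut's problem in higher dimensions]
For a maximum matching $\mathcal M$ in $\mathbb R^d$, $d\ge3$, there is a point $x$ such that for all $ij\in\mathcal M$
$$
|p_i-x|+|p_j-x|\le\sqrt{\frac{2d}{d+1}}\,|p_i-p_j| .
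$$
\end{con}

Theorem~\ref{star} proves the sum of these inequalities.

\end{document}
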